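\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\br}[2]{\langle #1|#2\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}[2]{{}_4F_3\left(\begin{matrix}#1\\#2\end{matrix}\;\Bigg\vert\;1\right)}

\title{The Meta Racah Algebra and its Special Functions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Racah polynomials and the biorthogonal rational functions of Racah type are known to be overlap coefficients in the finite-dimensional representations of the meta Racah algebra. A short proof of this result is given, including the normalizations, the (bi)orthogonality relations and the bispectral equations. The rational overlaps are shown to be special values of the polynomial ones, and the latter are determined by Lagrange interpolation. No hypergeometric summation or transformation formula is used.
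\end{abstract}

\maketitle

\section{Introduction}

The finite families of the Askey scheme \cite{KLS} describe the change of basis between the two operators of a Leonard pair \cite{Ter}. Meta algebras \cite{TVZ24} extend this picture to biorthogonal rational functions, by allowing one basis to solve a generalized eigenvalue problem (GEVP) instead of an ordinary one (EVP). The Racah case was treated by Cramp\'e, Labriet, Morey, Tsujimoto, Vinet and Zhedanov. Their main result \cite[Section 6 and Propositions 5--9]{meta} expresses four families of overlap coefficients as Racah polynomials and rational ${}_4F_3$ functions, and gives the (bi)orthogonality, recurrence, difference and contiguity relations. Their proof uses explicit expansions of six eigenbases, three applications of Whipple's transformation, and tables of matrix elements of the generators in these bases.

The same functions, or their $q$-analogs, have been reached in other ways. They are limits of Wilson's ${}_{10}\phi_9$ functions \cite{Wil}, and their properties can be inherited from that level \cite{GM,CTVZ}. There, an elementary proof of biorthogonality is due to Rosengren \cite{Ros}, who proves Jackson's ${}_8\phi_7$ summation and applies it twice. More recent treatments rely on Leonard trios and the properties of the $q$-Racah polynomials \cite{Trio}, or on rational Heun operators \cite{TVZ26}.

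In the present paper the main result of \cite{meta} is proved from two observations. First, the GEVP bases need not be computed: their $n$-th vectors are eigenvectors of the pencil $X+\rho Z$, or of its transpose, at $\rho=n-\alpha$ and $\rho=n-\alpha+1$. The rational overlaps, their biorthogonality and their recurrence relation then follow from the polynomial case by substitution. Second, the partner overlaps in the polynomial case need not be summed: they form an inverse matrix, which Lagrange interpolation gives in terms of two leading coefficients. What remains is to act with a difference operator on a single term of a series, once in each variable. Both calculations are written out, and the interpolation formula is the only outside result that is used.

Several ingredients have precedents. Rosengren \cite[Section 2.3]{Ros} noted that an index-dependent change of parameters turns $q$-Racah polynomials into another rational family. That $Z$ shifts the parameters of GEVP solutions appears in \cite{TVZ24} and in the proof of the contiguity relation in \cite{meta}; a related shift for the biorthogonal partner is derived from Sears' transformation in \cite{TVZ26}. The two-diagonal action on a Newton basis is classical, see \cite{VZ}, and so is termwise comparison in a rational basis, see for instance \cite{CTVZ}. The pairing of degree $n$ with degree $N-n$ is the duality of de Boor and Saff \cite{dBS} and of Borodin \cite{Bor}. The contribution here is the proof assembled from these ideas; the final formulas are those of \cite{meta}.

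The paper is organized as follows. Section \ref{sec:rep} recalls the representation. Section \ref{sec:bases} reduces the GEVP to the EVP of the pencil. Section \ref{sec:D} contains the interpolation argument. The polynomials are treated in Section \ref{sec:pol} and the rational functions in Section \ref{sec:rat}.

\section{Two-diagonal Representation}\label{sec:rep}

Fix an integer $N\geq1$ and parameters $\alpha,\beta,\zeta,\rho$. We write $(x_1,\dots,x_k)_n=(x_1)_n\cdots(x_k)_n$ and
\begin{equation}\label{eq:par}
a=N-2\alpha-\beta-2\zeta,\qquad b=-\beta-\rho,\qquad \sigma=-2\beta-2\zeta-1,\qquad \tau=-2\alpha-\rho,
\end{equation}
so that
\begin{equation}\label{eq:bal}
\sigma+\tau=a+b-N-1.
\end{equation}
A bar over a quantity means that $a,b$ are replaced by $\bar a=\sigma+1-a$ and $\bar b=\sigma+1-b$, with $\sigma$ and $N$ fixed. By \eqref{eq:bal}, $\bar\tau=-\tau-2N$.

The parameters are taken generic: none of $\alpha,\sigma,\tau,a,b,\bar a,\bar b$ is an integer. For generic $\alpha,\beta,\zeta$, this allows every $\rho\in\mathbb{Z}-\alpha$. The results are identities between rational functions of the parameters, so they extend to all values at which they are defined.

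Let $\ket{0},\dots,\ket{N}$ be an orthonormal basis for a symmetric bilinear form, and put $\ket{-1}=\ket{N+1}=0$. Indices range over $0,\dots,N$. The generators of the meta Racah algebra act by \cite[Section 3]{meta}
\begin{align}
Z\ket{\ell}&=(\ell-\alpha)\ket{\ell}+\ket{\ell+1},\\
X\ket{\ell}&=-(\ell-\alpha)^2\ket{\ell}-(\ell-\beta)\ket{\ell+1},\\
V\ket{\ell}&=\mu_\ell\ket{\ell}+\ell(N+1-\ell)(\ell-1+a)\ket{\ell-1},\label{eq:V}
\end{align}
where $\mu_\ell=(\ell-\beta-\zeta-1)(\beta+\zeta-\ell)=\mu_0-\ell(\ell+\sigma)$. Only one relation of the algebra is needed:
\begin{equation}\label{eq:ZX}
ZX-XZ=Z^2+X.
\end{equation}
It holds because both sides send $\ket{\ell}$ to $(\ell-2\alpha+\beta+1)\ket{\ell+1}+\ket{\ell+2}$, vectors beyond $\ket{N}$ being zero. The pencil $W_\rho=X+\rho Z$ acts by
\begin{equation}\label{eq:W}
W_\rho\ket{\ell}=\nu_\ell(\rho)\ket{\ell}-(\ell+b)\ket{\ell+1},\qquad
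\nu_\ell(\rho)=(\ell-\alpha)(\alpha+\rho-\ell)=\nu_0(\rho)-\ell(\ell+\tau).
\end{equation}

\section{(Generalized) Eigenbases}\label{sec:bases}

The matrices $V$, $W_\rho$ and $Z^{-1}X$ are triangular with distinct diagonal entries. Hence the equations
\begin{equation}
V\ket{e_n}=\mu_n\ket{e_n},\qquad W_\rho\ket{f_n}=\nu_n(\rho)\ket{f_n},\qquad X\ket{d_n}=(\alpha-n)Z\ket{d_n},
\end{equation}
with $\br{n}{e_n}=\br{n}{f_n}=\br{n}{d_n}=1$, define three bases. Let $\ket{e_n^*}$, $\ket{f_n^*}$, $\ket{d_n^*}$ be the bases dual to $\ket{e_n}$, $\ket{f_n}$, $Z\ket{d_n}$. They solve the transposed problems, and triangularity gives
\begin{equation}\label{eq:norm}
\br{n}{f_n^*}=1,\qquad \langle n|Z\ket{d_n}=n-\alpha,\qquad \br{n}{d_n^*}=\frac1{n-\alpha}.
\end{equation}
These are the bases of \cite{meta}, with the same normalizations. The overlaps to be determined are
\begin{equation}
S_m(n)=\br{f_n^*}{e_m},\quad \widetilde S_m(n)=\br{e_m^*}{f_n},\quad
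U_m(n)=\br{d_n^*}{e_m},\quad \widetilde U_m(n)=\langle e_m^*|Z\ket{d_n}.
\end{equation}
Since $S$ and $\widetilde S$ describe mutually inverse changes of basis, one has
\begin{equation}\label{eq:inv}
\sum_{n=0}^N\widetilde S_j(n)S_m(n)=\delta_{j,m},\qquad \sum_{m=0}^N\widetilde S_m(j)S_m(n)=\delta_{j,n},
\end{equation}
and likewise for $U$ and $\widetilde U$.

\begin{pr}\label{pr:spec}
The GEVP overlaps are special values of the EVP overlaps:
\begin{equation}
U_m(n)=\frac{1}{n-\alpha}\,S_m(n)\Big|_{\rho=n-\alpha},\qquad
\widetilde U_m(n)=(n-\alpha)\,\widetilde S_m(n)\Big|_{\rho=n-\alpha+1}.
\end{equation}
\end{pr}

\begin{proof}
Take $\rho=n-\alpha$, so that $\nu_n(\rho)=0$ and $\nu_n(\rho+1)=\rho$. The GEVP and its transpose read $W_\rho\ket{d_n}=0$ and $W_\rho^\top\ket{d_n^*}=0$. Thus $\ket{d_n^*}$ is a multiple of $\ket{f_n^*}$. Next, \eqref{eq:ZX} can be written as
\[
(W_{\rho+1}-\rho)Z=(Z-1)W_\rho.
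\]
Applying this to $\ket{d_n}$ shows that $Z\ket{d_n}$ is a multiple of the vector $\ket{f_n}$ taken at $\rho+1$. The two factors are given by \eqref{eq:norm}, and the bases $e$, $e^*$ do not depend on $\rho$.
\end{proof}

\section{A Difference Operator and its Adjoint}\label{sec:D}

Each function $y$ of $m\in\{0,\dots,N\}$ is given by a unique polynomial of degree at most $N$ in $\mu_m$. By Lagrange's formula, its coefficient of degree $N$ is
\begin{equation}\label{eq:Lag}
\Lambda(y)=\sum_{m=0}^N w_m\,y(m),\qquad
w_m=\prod_{j\neq m}\frac1{\mu_m-\mu_j}=\frac{(-N)_m\,(2m+\sigma)}{N!\,m!\,(m+\sigma)_{N+1}},
\end{equation}
where we used $\mu_m-\mu_j=(j-m)(j+m+\sigma)$. The Newton basis of this space of functions is
\begin{equation}
P_\ell(m)=\prod_{j<\ell}(\mu_m-\mu_j)=(-m,m+\sigma)_\ell,\qquad\text{and}\qquad \Lambda(P_\ell)=\delta_{\ell,N}.
\end{equation}
Put $p(x)=(x-N)(x+a)(x+b)$ and define
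\begin{gather}
Dy(m)=A_m\big(y(m+1)-y(m)\big)+C_m\big(y(m-1)-y(m)\big),\\
A_m=\frac{(m+\sigma)(m-N)(m+a)(m+b)}{(2m+\sigma)(2m+\sigma+1)},\qquad
C_m=\frac{m(m+\sigma+N)(m+\bar a-1)(m+\bar b-1)}{(2m+\sigma-1)(2m+\sigma)}.\label{eq:AC}
\end{gather}
Note that $A_N=C_0=0$. Let $D^\dagger$ be the adjoint of $D$ for the nondegenerate pairing $\Lambda(yz)$. Its matrix entries are $D^\dagger_{m,j}=w_jD_{j,m}/w_m$.

\begin{pr}\label{pr:D}
The operator $D$ satisfies
\begin{gather}
DP_\ell=\ell(\ell+\tau)P_\ell-\ell\,p(\ell-1)P_{\ell-1},\label{eq:DP}\\
D^\dagger=\bar D+N(N+\tau).\label{eq:adj}
\end{gather}
\end{pr}

\begin{proof}
The case $\ell=0$ of \eqref{eq:DP} says that $D1=0$. For $\ell\geq1$, treat $m$ as a variable and put $m'=-m-\sigma$. From $P_\ell(m+1)-P_\ell(m)=-\ell(2m+\sigma+1)(-m,m+\sigma+1)_{\ell-1}$ we get
\[
A_m\big(P_\ell(m+1)-P_\ell(m)\big)=-\ell P_{\ell-1}(m)\;p(m)\,\frac{\ell-1-m'}{m-m'}.
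\]
The exchange $m\leftrightarrow m'$ fixes every $P_j(m)$, and turns $A_m$ into $C_m$ and $P_\ell(m+1)$ into $P_\ell(m-1)$. Adding the exchanged identity gives $DP_\ell(m)=-\ell P_{\ell-1}(m)\,p_1(\ell-1)$, where $p_1$ is the affine function that agrees with $p$ at $m$ and $m'$. By \eqref{eq:bal}, the coefficient of $x^2$ in $p$ is $\sigma+\tau+1$, so
\[
p_1(x)=p(x)-(x-m)(x-m')(x+\tau+1).
\]
Setting $x=\ell-1$ yields \eqref{eq:DP}.

By \eqref{eq:Lag} and \eqref{eq:AC},
\[
\frac{w_{m+1}}{w_m}=\frac{(m+\sigma)(m-N)(2m+\sigma+2)}{(m+1)(m+\sigma+N+1)(2m+\sigma)}=\frac{A_m}{\bar C_{m+1}}=\frac{\bar A_m}{C_{m+1}}\qquad(m<N).
\]
This means that $D^\dagger-\bar D$ is diagonal, so it is determined by its action on the constant function $1$. Now \eqref{eq:DP} gives $\Lambda(DP_\ell)=N(N+\tau)\Lambda(P_\ell)$ for every $\ell$, that is, $D^\dagger1=N(N+\tau)$. Since $\bar D1=0$, \eqref{eq:adj} follows.
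\end{proof}

Consider now
\begin{equation}\label{eq:F}
F_n(m)=\FF{-m,\ m+\sigma,\ -n,\ n+\tau}{-N,\ a,\ b}=\sum_{\ell=0}^n v_\ell P_\ell(m),\qquad
v_\ell=\frac{(-n,n+\tau)_\ell}{\ell!\,(-N,a,b)_\ell}.
\end{equation}
As polynomials in $\mu_m$, the functions $F_n$ and $\bar F_{N-n}$ have degrees $n$ and $N-n$, and leading coefficients
\begin{equation}\label{eq:lead}
k_n=\frac{(-1)^n(n+\tau)_n}{(-N,a,b)_n},\qquad \bar k_{N-n}=\frac{(2n+\tau+1)_{N-n}}{(-N,\bar a,\bar b)_{N-n}}.
\end{equation}

\begin{pr}\label{pr:F}
With $r_m=(a,b)_m/(\bar a,\bar b)_m$, the following relations hold:
\begin{gather}
DF_n=n(n+\tau)F_n,\label{eq:DF}\\
\Lambda(F_n\bar F_{N-j})=k_n\bar k_{N-n}\,\delta_{j,n},\label{eq:pair}\\
\bar F_{N-n}(m)=r_mF_n(m).\label{eq:refl}
\end{gather}
\end{pr}

\begin{proof}
With $v_{n+1}=0$, one has $(\ell+1)p(\ell)v_{\ell+1}=\big(\ell(\ell+\tau)-n(n+\tau)\big)v_\ell$ for $\ell\le n$. Hence \eqref{eq:DP} implies \eqref{eq:DF}. The barred version of \eqref{eq:DF} and \eqref{eq:adj} then show that $\bar F_{N-j}$ is an eigenfunction of $D^\dagger$ with eigenvalue
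\[
(N-j)(N-j+\bar\tau)+N(N+\tau)=j(j+\tau).
\]
These $N+1$ numbers are distinct, which proves \eqref{eq:pair} for $j\neq n$. For $j=n$ the product has degree $N$, and $\Lambda$ returns its leading coefficient.

Finally, $r_{m+1}/r_m=A_m/\bar A_m=\bar C_{m+1}/C_{m+1}$. With $r=\operatorname{diag}(r_m)$, the matrix $rDr^{-1}$ therefore has the off-diagonal entries of $\bar D$ and the diagonal of $D$, so it equals $D^\dagger$. Thus $rF_n$ and $\bar F_{N-n}$ belong to the same simple eigenvalue of $D^\dagger$. Both equal $1$ at $m=0$, which gives \eqref{eq:refl}.
\end{proof}

\section{Racah Polynomials}\label{sec:pol}

We write $R_m(n)=F_n(m)$. By definition, this is the Racah polynomial denoted $R_m(n;\hat\alpha,\hat\beta,\hat\gamma,N)$ in \cite{meta}, with $\hat\alpha=b-1$, $\hat\beta=\bar b-1$ and $\hat\gamma=N+\tau$.

\subsection{Identification}

\begin{pr}\label{pr:S}
The EVP overlaps are
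\begin{equation}\label{eq:S}
S_m(n)=c_ms_nR_m(n),\qquad
\widetilde S_m(n)=\frac{w_m}{c_m}\,\tilde s_n\bar F_{N-n}(m)=\frac{w_mr_m}{c_m}\,\tilde s_nR_m(n),
\end{equation}
where
\begin{equation}
c_m=\frac{(-N,a)_m}{(m+\sigma)_m},\qquad s_n=\frac{(b)_n}{n!\,(n+\tau)_n},\qquad
\tilde s_n=\frac{(-1)^NN!\,(-N,a)_n(\bar a,\bar b)_{N-n}}{(2n+\tau+1)_{N-n}}.
\end{equation}
\end{pr}

\begin{proof}
By \eqref{eq:V} and \eqref{eq:W}, the eigenvalue equations are the two-term recurrences
\begin{align*}
(\ell+1)(N-\ell)(\ell+a)\br{\ell+1}{e_m}&=(\ell-m)(\ell+m+\sigma)\br{\ell}{e_m},\\
-(\ell+b)\br{\ell+1}{f_n^*}&=(\ell-n)(\ell+n+\tau)\br{\ell}{f_n^*}.
\end{align*}
Their normalized solutions are
\[
\br{\ell}{e_m}=(-1)^\ell c_m\frac{(-m,m+\sigma)_\ell}{\ell!\,(-N,a)_\ell},\qquad
\br{\ell}{f_n^*}=(-1)^\ell s_n\frac{(-n,n+\tau)_\ell}{(b)_\ell}.
\]
Multiplying and summing over $\ell$ gives $S_m(n)$. By \eqref{eq:lead},
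\[
\tilde s_n\bar k_{N-n}=(-1)^nn!\,(-N,a)_n=(s_nk_n)^{-1}.
\]
So \eqref{eq:pair} states that the first expression for $\widetilde S$ satisfies the second relation in \eqref{eq:inv}, which determines $\widetilde S$. The other expression follows from \eqref{eq:refl}.
\end{proof}

\subsection{Orthogonality relation}
Inserting \eqref{eq:S} in the first relation of \eqref{eq:inv} gives the weight $s_n\tilde s_n$ and the norm $1/(w_mr_m)$. After division by $(-1)^NN!$, this reads
\begin{equation}
\sum_{n=0}^N\frac{(2n+\tau)(-N,a,b)_n(\bar a,\bar b)_{N-n}}{n!\,(n+\tau)_{N+1}}R_j(n)R_m(n)
=\frac{(-1)^Nm!\,(m+\sigma)_{N+1}(\bar a,\bar b)_m}{(2m+\sigma)(-N,a,b)_m}\,\delta_{j,m}.
\end{equation}

\subsection{Recurrence relation and difference equation}
Equation \eqref{eq:DF} is the recurrence relation
\begin{equation}\label{eq:recR}
A_mR_{m+1}(n)-(A_m+C_m)R_m(n)+C_mR_{m-1}(n)=n(n+\tau)R_m(n).
\end{equation}
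The series \eqref{eq:F} and the constraint \eqref{eq:bal} are invariant under $(m,\sigma)\leftrightarrow(n,\tau)$ with $a,b$ fixed. This exchange turns \eqref{eq:recR} into the difference equation in $n$, with eigenvalue $m(m+\sigma)$.

\section{Racah Rational Functions}\label{sec:rat}

Put $g=\alpha-\beta$ and $\tilde g=1-\alpha-\beta-2\zeta$. The rational functions of Racah type are
\begin{align}
\cU_m(n)&=\cU_m(n;\alpha,\beta,\zeta,N)=\FF{-m,\ m+\sigma,\ -n,\ -\alpha}{-N,\ a,\ g-n},\\
\widetilde\cU_m(n)&=\cU_m(N-n;N-\alpha-1,\beta+2\zeta-2,2-\zeta,N)\nonumber\\
&=\FF{-m,\ m+\sigma,\ n-N,\ \alpha+1-N}{-N,\ \bar a,\ n+\tilde g}.
\end{align}

\subsection{Representation theoretic interpretation}

\begin{pr}\label{pr:U}
The GEVP overlaps are
\begin{equation}\label{eq:U}
U_m(n)=c_mu_n\,\cU_m(n),\qquad \widetilde U_m(n)=\frac{w_m}{c_m}\,\tilde u_n\,\widetilde\cU_m(n),
\end{equation}
where
\begin{equation}
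u_n=\frac{(g-n)_n}{n!\,(-\alpha)_{n+1}},\qquad
\tilde u_n=\frac{(-1)^NN!\,(n-\alpha)(-N,a)_n(\bar a,n+\tilde g)_{N-n}}{(n-\alpha)_{N-n}}.
\end{equation}
\end{pr}

\begin{proof}
Combine Propositions \ref{pr:spec} and \ref{pr:S}. At $\rho=n-\alpha$ one has $b=g-n$ and $n+\tau=-\alpha$, so $F_n(m)=\cU_m(n)$ and $s_n=(n-\alpha)u_n$. At $\rho=n-\alpha+1$ one has $\bar b=n+\tilde g$ and $n+\tau=-\alpha-1$, so $\bar F_{N-n}(m)=\widetilde\cU_m(n)$ and $(n-\alpha)\tilde s_n=\tilde u_n$.
\end{proof}

\begin{remark}
The prefactors of $\widetilde S$ and $\widetilde U$ are printed in \cite{meta} with some products in reverse order. The rules
\begin{equation}\label{eq:poch}
(x)_k=(-1)^k(1-k-x)_k,\qquad (x)_{j+k}=(x)_j(x+j)_k
\end{equation}
convert ours to that form:
\begin{align*}
\frac{w_mr_m}{c_m}\,\tilde s_n&=\frac{(-1)^N(-N,1-N-\bar a,1-N-\bar b)_{N-m}\,(b)_m\,(1-a-n)_n}{(-N-m-\sigma)_{N-m}\,(n-N,-N-n-\tau)_{N-n}\,(1-N-\bar a,1-N-\bar b)_n},\\
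\frac{w_m}{c_m}\,\tilde u_n&=\frac{(n-\alpha)\,(1-N-\tilde g,\bar a)_{N-n}\,(m+1,1-N-a)_{N-m}}{(n-N,n-\alpha,1-N-a)_{N-n}\,(-N-m-\sigma)_{N-m}}.
\end{align*}
\end{remark}

\subsection{Biorthogonality}

\begin{pr}
One has
\begin{equation}
\sum_{n=0}^N\cW(n)\,\widetilde\cU_j(n)\,\cU_m(n)=h_m\delta_{j,m},\qquad
\sum_{m=0}^N\cW^*(m)\,\widetilde\cU_m(j)\,\cU_m(n)=h_n^*\delta_{j,n},
\end{equation}
where, with $(\sigma+1)_{-1}=1/\sigma$,
\begin{align}
\cW(n)&=\frac{(-N,a,1-g)_n(\bar a,1-N-\tilde g)_{N-n}}{n!\,(-\alpha,\sigma+1)_N},&
h_m&=\frac{m!\,(N+\sigma+1)_m}{(-N)_m(2m+\sigma)(\sigma+1)_{m-1}},\\
\cW^*(m)&=\frac{(-N)_m(2m+\sigma)}{m!\,(m+\sigma)_{N+1}}\,\frac{(1-\alpha-g,\tilde g)_N}{(-\alpha)_N},&
h_n^*&=\frac{n!\,(1-\alpha-g,\tilde g)_n}{(-N,a,1-g)_n}.
\end{align}
\end{pr}

\begin{proof}
By \eqref{eq:U}, the relations \eqref{eq:inv} for $U$ and $\widetilde U$ are
\[
\sum_{n=0}^Nu_n\tilde u_n\,\widetilde\cU_j(n)\,\cU_m(n)=\frac{\delta_{j,m}}{w_m},\qquad
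\sum_{m=0}^Nw_m\,\widetilde\cU_m(j)\,\cU_m(n)=\frac{\delta_{j,n}}{u_n\tilde u_n}.
\]
Divide the first by $K=N!\,(\sigma+1)_N$ and multiply the second by $u_0\tilde u_0$. This gives the statement, since \eqref{eq:poch} and $\bar a=\alpha+g-N$ show that
\[
\cW(n)=\frac{u_n\tilde u_n}{K},\qquad h_m=\frac1{Kw_m},\qquad \cW^*(m)=u_0\tilde u_0w_m,\qquad h_n^*=\frac{u_0\tilde u_0}{u_n\tilde u_n}.\qedhere
\]
\end{proof}

\subsection{Recurrence relation}

\begin{pr}
With $\Delta_\pm=\cU_{m\pm1}(n)-\cU_m(n)$, one has
\begin{equation}
n\big(\mathcal A_m\Delta_++\mathcal C_m\Delta_--\alpha\,\cU_m(n)\big)=(m+g)\mathcal A_m\Delta_+-(m+\sigma-g)\mathcal C_m\Delta_-,
\end{equation}
where
\begin{equation}
\mathcal A_m=\frac{(m+\sigma)(m-N)(m+a)}{(2m+\sigma)(2m+\sigma+1)},\qquad
\mathcal C_m=-\frac{m(m+\sigma+N)(m+\bar a-1)}{(2m+\sigma-1)(2m+\sigma)}.
\end{equation}
The terms with $\mathcal A_N=\mathcal C_0=0$ are omitted.
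\end{pr}

\begin{proof}
This is \eqref{eq:recR} at $\rho=n-\alpha$, where $A_m=(m+g-n)\mathcal A_m$, $C_m=-(m+\sigma-g+n)\mathcal C_m$ and $n(n+\tau)=-\alpha n$.
\end{proof}

\subsection{Difference equation and contiguity relation}
These two relations compare different values of $n$, hence of $\rho$, and we verify them termwise. Define
\begin{align}
Ly(n)&=\mathcal B_n\big(y(n+1)-y(n)\big)+\mathcal D_n\big(y(n-1)-y(n)\big),\\
My(n)&=(n-\alpha)\,y(n)-\frac{n(n-g-\alpha)}{n-g}\,y(n-1),
\end{align}
with $\mathcal B_n=(n+1-g)(n-N)(n+a)$ and $\mathcal D_n=n(n-g-\alpha)(n-g+\sigma)$.

\begin{pr}
The functions $\cU_m$ satisfy
\begin{gather}
L\,\cU_m=-m(m+\sigma)\,M\,\cU_m,\label{eq:diff}\\
\cU_m(n;\alpha-1,\beta-2,\zeta+2,N)=\frac{n-g}{\alpha g}\,M\,\cU_m(n).\label{eq:cont}
\end{gather}
\end{pr}

\begin{proof}
Write $\cU_m=\sum_{\ell=0}^mt_\ell\phi_\ell$ and introduce $\psi_\ell$, where
\[
t_\ell=\frac{(-m,m+\sigma,-\alpha)_\ell}{\ell!\,(-N,a)_\ell},\qquad
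\phi_\ell(n)=\frac{(-n)_\ell}{(g-n)_\ell},\qquad \psi_\ell(n)=\frac{g\,(-n)_\ell}{(g-n)_{\ell+1}}.
\]
Then $M\phi_\ell=(n-\alpha)\phi_\ell-(n-g-\alpha)\phi_{\ell+1}=(\ell-\alpha)\psi_\ell$, so
\begin{equation}\label{eq:MU}
M\,\cU_m(n)=\sum_{\ell=0}^m(\ell-\alpha)t_\ell\psi_\ell(n)=\frac{\alpha g}{n-g}\,\FF{-m,\ m+\sigma,\ -n,\ 1-\alpha}{-N,\ a,\ g+1-n}.
\end{equation}
This is \eqref{eq:cont}, because the shift of parameters there fixes $a$ and $\sigma$ and raises $g$ by $1$.

For $\ell\geq1$, taking out common factors gives
\[
(n+1-g)\big(\phi_\ell(n+1)-\phi_\ell(n)\big)=\ell\,\psi_{\ell-1}(n),\qquad
n\big(\phi_\ell(n-1)-\phi_\ell(n)\big)=-\ell\,\psi_\ell(n).
\]
With $q_1(x)=(x-N)(x+a)$ and $q_2(x)=(x-\alpha)(x+\sigma)$, it follows that
\[
L\phi_\ell=\ell\big(q_1(n)\psi_{\ell-1}-q_2(n-g)\psi_\ell\big)=\ell\big(q_1(\ell-1)\psi_{\ell-1}-q_2(\ell)\psi_\ell\big).
\]
The second equality holds because $(n-\ell+1)\psi_{\ell-1}=(n-g-\ell)\psi_\ell$, while
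\[
q_1(n)-q_1(\ell-1)=(n-\ell+1)\theta,\qquad q_2(n-g)-q_2(\ell)=(n-g-\ell)\theta
\]
with the same factor $\theta=n+\ell+a-N-1=n+\ell+\sigma-\alpha-g$. Put $t_{m+1}=0$ and note that $L\phi_0=0$. Summing over $\ell$, we find that $\psi_\ell$ enters $L\,\cU_m$ with the coefficient
\[
(\ell+1)q_1(\ell)t_{\ell+1}-\ell q_2(\ell)t_\ell=\big((\ell-m)(\ell+m+\sigma)-\ell(\ell+\sigma)\big)(\ell-\alpha)t_\ell=-m(m+\sigma)(\ell-\alpha)t_\ell.
\]
Comparison with \eqref{eq:MU} proves \eqref{eq:diff}.
\end{proof}

\section{Conclusion}

The four overlaps of \cite{meta} and their relations have been obtained for the full set of parameters and with all constants. One commutation relation reduces the rational overlaps to the polynomial ones. Lagrange interpolation then inverts the overlap matrix, so that only two eigenbases have to be written down. The instance \eqref{eq:refl} of Whipple's transformation comes out as a by-product. The complementary topics of \cite{meta}, such as the Leonard trio, the dual Hahn expansion and the differential model, are not needed and have not been revisited. It would be natural to try the same two steps for the meta $q$-Racah algebra of \cite{CTVZ}.

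\end{document}
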